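\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\sn}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\F}{\mathbb{F}_{1,2}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
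\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Commuting shape operators in $\CP^3$ and $\F$]
{Commuting shape operators in the nearly K\"ahler $\CP^3$ and $\F$:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deschamps and Loubeau that the nearly
K\"ahler manifolds $\CP^3$ and $\F$ contain no hypersurface whose shape operator
commutes with the induced almost contact structure. We regard the two spaces as
quotients of $\mathrm{Sp}(2)$ and $\mathrm{SU}(3)$, so that the curvature
computation reduces to one matrix commutator for each.
\end{abstract}

\maketitle

\section*{Introduction}

A real hypersurface of an almost Hermitian manifold carries a shape operator $A$
and an almost contact structure $\varphi$. The hypersurfaces on which these two
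tensors commute were determined by Okumura~\cite{Okumura} in $\CP^n$ and by
Montiel and Romero~\cite{MR} in $\CH^n$.

The same problem can be posed in a nearly K\"ahler manifold
$(Z,J,\la\cdot,\cdot\ra)$, that is, when $(\nabla_XJ)X=0$ for all $X$. By
Butruille~\cite{Butruille}, the simply connected homogeneous non-K\"ahler examples
of dimension six are $\sn^6$, $\sn^3\times\sn^3$, $\CP^3$ and the flag manifold
$\F$, the last two being the twistor spaces of $\sn^4$ and $\overline{\CP^2}$.

Let $H\hookrightarrow Z$ be a hypersurface with local unit normal $N$, and put
$$
AX=-\nabla_XN,\qquad \varphi X=JX-\la JX,N\ra N,\qquad
\xi=JN,\qquad \D=\{N,\xi\}^\perp .
$$
The kernel of $\varphi$ is $\R\xi$, and $\varphi=J$ on $\D$. So the condition
$A\varphi=\varphi A$ says that $A\xi=\mu\xi$ for some function $\mu$, and that $A$
restricts to a Hermitian endomorphism of $(\D,J)$.

Such hypersurfaces exist, and are classified, in $\sn^6$ \cite{BBW,Martins} and in
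$\sn^3\times\sn^3$ \cite{HYZ}. Our purpose is to give a simple proof of the result
for the other two spaces. It is local, and no completeness is assumed.

\begin{theorem*}[Deschamps--Loubeau \cite{DL}]
No hypersurface of the nearly K\"ahler $\CP^3$ or $\F$ satisfies
$A\varphi=\varphi A$.
\end{theorem*}

As noted in \cite{DL}, this applies in particular when $A$ is a multiple of the
identity.

\begin{corollary*}
Neither space contains a totally umbilical hypersurface.
\end{corollary*}

The argument of \cite{DL} starts from the full curvature tensor of a twistor
space. It then determines the eigenspaces of $A$ in adapted frames and treats
vertical and horizontal normals by separate computations with O'Neill's formulas.
The case of $\CP^3$ can also be deduced from Liefsoens' classification of its Hopf
hypersurfaces~\cite{Liefsoens}, which needs a longer analysis of the Codazzi
equations and their compatibility conditions. We know of no other treatment of
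$\F$. The theorem is an ingredient in the classification of hypersurfaces of
constant curvature by Anarella and D'haene~\cite{AD}.

We use instead the classical description of $\CP^3$ and $\F$ as $3$-symmetric
spaces \cite{Gray,Butruille}. One component of the Codazzi equation shows that
either $N$ lies in a single isotropy summand, or $Z=\F$ and the three components
of $N$ have equal length. In both cases the components have constant length, and
one first-order lemma then gives directions in which $N$ is parallel for the
canonical connection. This excludes the first case at once. In the second, it
contradicts the irreducibility of the five-dimensional representation of $\so(3)$.

The Codazzi step, Lemma~\ref{codazzi}, is a version of \cite[Lemma~1.2]{DL}, and
applying it to $X+JX$ is also an idea of that paper. Lemma~\ref{first} is related
to the computation made there for horizontal normals, and to the formula for the
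derivative of the angle function in \cite{Liefsoens}. Both lemmas are proved
below, and no result of these two papers is used.

\section{Curvature properties of the homogeneous models}

Let $\omega=e^{2\pi i/3}$. Write $Z=G/K$, where $K$ is the centraliser of $s\in G$
and
\begin{align*}
G&=\mathrm{Sp}(2),& s&=\diag(\omega,1),&
K&=\mathrm{U}(1)\times\mathrm{Sp}(1)&&\text{for }\CP^3,\\
G&=\mathrm{SU}(3),& s&=\diag(\omega^2,\omega,1),&
K&=T^2&&\text{for }\F .
\end{align*}
Give $\fg$ the $\Ad$-invariant inner product $\la x,y\ra=-\frac12\re\tr(xy)$. The
space $\fm=\fk^\perp$ consists, respectively, of the matrices
$$
\begin{pmatrix}\sqrt2\,jx_1&x_2\\-\bar x_2&0\end{pmatrix}
\quad(x_1\in\C,\ x_2\in\Quat),
\qquad
\begin{pmatrix}0&x_3&-\bar x_2\\-\bar x_3&0&x_1\\x_2&-\bar x_1&0\end{pmatrix}
\quad(x_l\in\C).
$$
The coordinates $x_l$ split $\fm$ into two or three $\Ad(K)$-invariant
\emph{summands} $\fm_l$, and $\la x,y\ra=\sum_l\re(x_l\bar y_l)$. We also write
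$x_l$ for the component of $x$ in $\fm_l$. Multiplying the matrices shows that
\begin{equation}\label{strict}
[x,y]_\fm\neq0\quad\text{if $x$ and $y$ are non-zero and lie in different
summands.}
\end{equation}

The automorphism $\Ad(s)$ multiplies every coordinate on the left by $\omega$. Let
$J$ multiply every coordinate on the left by $i$. The $\pm i$-eigenspaces
$\fm^\pm$ of $J$ are the $\omega^{\pm1}$-eigenspaces of $\Ad(s)$ in $\fg_\C$, so
$[\fm^\pm,\fm^\pm]\subset\fm^\mp$ and $[\fm^+,\fm^-]\subset\fk_\C$. In real terms,
\begin{equation}\label{J}
[x,Jy]_\fk=-[Jx,y]_\fk,\qquad [x,Jy]_\fm=-J[x,y]_\fm\qquad(x,y\in\fm).
\end{equation}

We regard elements of $\fg$ as left-invariant vector fields on $G$. At each point
of $G$, the projection $\pi:G\to Z$ identifies $\fm$ with a tangent space of $Z$.
This carries $\la\cdot,\cdot\ra$ and $J$ to $Z$, and turns vector fields on $Z$
into $K$-equivariant maps $y:G\to\fm$. As for every normal homogeneous metric
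(\cite[Ch.~X]{KN}, \cite[Ch.~3]{CE}), the Levi-Civita connection and its curvature
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ satisfy
\begin{align}
\nabla_xy&=dy(x)+\tfrac12[x,y]_\fm,\label{LC}\\
\la R(x,y)y,x\ra&=|[x,y]_\fk|^2+\tfrac14|[x,y]_\fm|^2,\label{curv}
\end{align}
the brackets being those of $\fg$. Hence $(\nabla_xJ)y=-J[x,y]_\fm$, so the
structure is nearly K\"ahler and not K\"ahler. An invariant structure of this kind
on $Z$ is unique up to scale and the sign of $J$ \cite{Butruille}. Ours is
therefore the twistor structure, up to changes which do not affect the Theorem.

From now on we suppose that $H$ satisfies $A\varphi=\varphi A$. After shrinking
$H$, we may take it to be connected and embedded, with a unit normal $N$. Let
$P=\pi^{-1}(H)$, and let $n:P\to\fm$ be the map representing $N$. At each point of
$P$, the tangent space of $P$ is $n^\perp\subset\fg$, and $\D$ is identified with
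$\{n,Jn\}^\perp\subset\fm$.

\begin{lemma}\label{codazzi}
The quadratic form $\beta(x)=\la[x,n]_\fk,[Jx,n]_\fk\ra$ vanishes on every
eigenvector $x\in\D$ of $A$.
\end{lemma}

\begin{proof}
Polarising \eqref{curv} in $y$ and using \eqref{J} gives
$\la R(x,Jn)n,x\ra=-\beta(x)$. Let $x$ be a unit eigenvector at $p\in H$, with
eigenvalue $\lambda$, and extend it to any local unit section $X$ of $\D$. At $p$,
the Codazzi equation reads
$$
-\beta(x)=\la(\nabla_\xi A)X,X\ra-\la(\nabla_XA)\xi,X\ra
=\xi\la AX,X\ra-(\mu-\lambda)\la\nabla_X\xi,X\ra ,
$$
since $\la\nabla_\xi X,AX\ra=\lambda\la\nabla_\xi X,X\ra=0$. Moreover, at $p$,
$$
\la\nabla_X\xi,X\ra=-\la N,(\nabla_XJ)X\ra-\lambda\la JX,X\ra=0 .
$$
Thus $-\beta(x)=\xi\la AX,X\ra$. Replacing $X$ by $JX$ changes the sign of the
left-hand side and leaves the function $\la AX,X\ra$ unchanged, so $\beta(x)=0$.
\end{proof}

The second lemma involves no curvature.

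\begin{lemma}\label{first}
If, at a point of $P$, a vector $u\in\D$ is orthogonal to $dn(\D)$, then
$$dn(Ju)=0\qquad\text{and}\qquad dn(u)=[n,u]_\fm .$$
\end{lemma}

\begin{proof}
The operator $Cx=\frac12[n,x]_\fm$ on $\fm$ is skew-symmetric. By \eqref{J} it
anticommutes with $J$ and kills $n$ and $Jn$, so it preserves $\D$. By \eqref{LC},
$dn=C-A$ on $\D$. Taking the transpose, the hypothesis becomes $(C+A)u=0$. Hence
$dn(Ju)=-J(C+A)u=0$ and $dn(u)=2Cu$.
\end{proof}

\begin{proposition}\label{summand}
The map $n$ cannot take all its values in one summand.
\end{proposition}

\begin{proof}
Otherwise $dn$ also takes its values in that summand. Choose $u\ne0$ in another
summand. Lemma~\ref{first} applied to $Ju$ gives $dn(u)=0$, and applied to $u$ it
gives $dn(u)=[n,u]_\fm$. This contradicts \eqref{strict}.
\end{proof}

We shall express $\beta$ through the complex linear forms
$$h_l(x)=\la x,n_l\ra+i\la x,Jn_l\ra$$
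on $(\fm,J)$, for which $\D=\{\sum_lh_l=0\}$. Note that, at any point of $P$,
\begin{equation}\label{obs}
\text{if all the $h_l$ vanish on $\D$, then $n$ lies in one summand,}
\end{equation}
because each $n_l$ then belongs to $\D^\perp=\R n\oplus\R Jn$.

\section{The case $Z=\CP^3$}

Here $h_1(x)=x_1\bar n_1$, and $h_2(x)$ is the component of $x_2\bar n_2$ in
$\C\subset\Quat$. Let $x\in\D$ and put $h=h_2(x)=-h_1(x)$. Matrix multiplication
gives
\begin{align*}
[x,n]_\fk&=\diag\big(2i\im(2h_1(x)-h_2(x)),\ \bar n_2x_2-\bar x_2n_2\big)\\
&=\diag\big(-6i\im h,\ 2(\bar n_2x_2-\re h)\big),\\
[Jx,n]_\fk&=\diag\big(-6i\re h,\ 2(\bar n_2ix_2+\im h)\big).
\end{align*}
The quaternions $\bar n_2x_2$ and $\bar n_2ix_2$ are orthogonal, with real parts
$\re h$ and $-\im h$. Their imaginary parts therefore have inner product
$\re h\,\im h$, and
$$\beta(x)=\tfrac12(36+4)\re h\,\im h=10\im(h^2).$$

If $x$ is an eigenvector of $A$, so is $x+Jx$. Lemma~\ref{codazzi} gives
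$\im(h^2)=\im(2ih^2)=0$, that is, $h=0$. Since the eigenvectors span $\D$,
\eqref{obs} shows that $n$ lies in one summand at each point. As $P$ is connected,
this summand is the same everywhere, contrary to Proposition~\ref{summand}. This
proves the Theorem for $\CP^3$.

\section{The case $Z=\F$}

For the flag manifold, the same computation leaves one more possibility.

\begin{lemma}\label{alternative}
At each point of $P$, either $n$ lies in one summand or $|n_1|=|n_2|=|n_3|$.
\end{lemma}

\begin{proof}
Let $x\in\D$ and write $h_l$ for $h_l(x)=x_l\bar n_l$. Then
$$[x,n]_\fk=2i\diag\big(\im(h_2-h_3),\ \im(h_3-h_1),\ \im(h_1-h_2)\big),$$
and, since $h_1+h_2+h_3=0$,
$$\beta(x)=\im\sum_{l<m}(h_l-h_m)^2=3\im(h_1^2+h_2^2+h_3^2).$$
If $x$ is an eigenvector, Lemma~\ref{codazzi} for $x$ and $x+Jx$ gives
$\sum h_l^2=0$. Together with $\sum h_l=0$, this makes $(h_1,h_2,h_3)$ a multiple
of $(1,\omega,\omega^2)$ or of $(1,\omega^2,\omega)$.

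If some $n_l$ vanishes, this multiple is zero for every eigenvector, and
\eqref{obs} applies. Otherwise $x_l=h_l/\bar n_l$, so the two vectors of a unitary
eigenbasis of $\D$ are complex multiples of
$$
(1/\bar n_1,\ \omega/\bar n_2,\ \omega^2/\bar n_3)\qquad\text{and}\qquad
(1/\bar n_1,\ \omega^2/\bar n_2,\ \omega/\bar n_3).
$$
Their orthogonality reads $|n_1|^{-2}+\omega^2|n_2|^{-2}+\omega|n_3|^{-2}=0$,
which forces the three lengths to be equal.
\end{proof}

The continuous map $(|n_1|,|n_2|,|n_3|)$ thus takes finitely many values on the
connected manifold $P$, so it is constant. In view of Proposition~\ref{summand},
the next statement completes the proof of the Theorem.

\begin{proposition}\label{balanced}
The equalities $|n_1|^2=|n_2|^2=|n_3|^2=\frac13$ cannot hold throughout $P$.
\end{proposition}

\begin{proof}
Suppose they do, so that $n$ maps the $7$-manifold $P$ to a $3$-torus. Near a
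point where $dn$ has its largest rank, the level set of $n$ through that point is
a submanifold $Q$ with
$$TQ=\ker dn,\qquad \dim Q\geq4 .$$
Right translations by $T^2$ preserve $P$ and multiply $n_1,n_2,n_3$ by arbitrary
unit complex numbers with product $1$. After translating $Q$ we may thus assume
that $n=(z,z,z)$ on $Q$, where $z$ is any cube root of $n_1n_2n_3$ that we choose.

Along $Q$, the vectors $(z,-z,0)$ and $(0,z,-z)$ lie in $\D$. They are orthogonal
to the image of $dn$, because each $|n_l|$ is constant. By Lemma~\ref{first}, the
left-invariant fields
$$x=(iz,-iz,0),\qquad y=(0,iz,-iz)$$
are tangent to $Q$, and hence so is $[x,y]$. Since
$[x,y]_\fm=(\bar z^2,\bar z^2,\bar z^2)$, we obtain
$$0=\la n,[x,y]\ra=3\re(z^3).$$
So $n_1n_2n_3$ is purely imaginary on $Q$, and we may choose $z$ purely imaginary.
Then $x$ and $y$ are independent real skew-symmetric matrices, and they generate
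the Lie algebra $\so(3)$. The matrix $n=(z,z,z)$ is a non-zero element of
$$V=\{iS:\ S\text{ real, symmetric and trace-free}\}\subset\su(3),$$
which is the irreducible $\so(3)$-module of dimension five.

Let $\fa$ be the space of all $a\in\su(3)$ such that the left-invariant $1$-form
$\theta_a=\la a,\cdot\ra$ vanishes on $TQ$. It contains $n$, and
$\dim\fa\leq8-\dim Q\leq4$. The Lie derivative of $\theta_a$ along $x$ is
$\theta_{[x,a]}$, and likewise for $y$. As $x$ and $y$ are tangent to $Q$, the
space $\fa$ is stable under $\ad x$ and $\ad y$, hence under $\so(3)$. Therefore
$\fa\supset V$, which is impossible since $\dim V=5$.
\end{proof}

\begin{remark}
Lemma~\ref{codazzi} alone cannot exclude equal lengths: for $n=(z,z,z)$, the form
$\beta$ vanishes on the orthogonal complex lines spanned by $(1,\omega,\omega^2)$
and $(1,\omega^2,\omega)$. In the arXiv text of \cite[Proposition~3.2]{DL},
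normals which are neither horizontal nor vertical are discarded pointwise, by
substituting an eigenvector into two identities of Gray. These identities hold for
every vector orthogonal to $N$ and $JN$, so they cannot give a contradiction. The
discrepancy appears to come from the sign of the base curvature term. Indeed, the
expression obtained there for $|(\nabla_XJ)N|^2$ equals $-3$ instead of $1$ when
$X$ and $N$ are unit vectors in different horizontal summands.
Lemma~\ref{alternative} and Proposition~\ref{balanced} replace that step.
\end{remark}

\end{document}
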